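\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\pf}{\medskip\noindent{\bf Proof.}\ \ }
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\AAA}{{\bf A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Half twists and the generalized Hodge conjecture]
{Half twists and the generalized Hodge conjecture for products of
abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the generalized Hodge conjecture for every product of complex
abelian varieties each of which has dimension at most three or is of
CM-type. For a larger class of abelian varieties we show that the
conjecture for all products is equivalent to finitely many statements on
Weil classes and on half twists of exterior powers. Realizing such half
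twists on uniruled varieties, we also prove the conjecture for all powers
of the very general Jacobian in infinitely many families for which the
twisted Hodge structures do not occur in any abelian variety.
\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}
\medskip

Let $W\subset H^n(X,\QQ)$ be a sub-Hodge structure whose Tate twist $W(c)$
is still effective. Grothendieck's generalized Hodge conjecture (GHC)
asserts that $W$ is supported in codimension $c$, see \cite{Gr}. The half
twist of van Geemen \cite{vG} lowers the weight of a Hodge structure with
an action of a CM-field by one, and GHC predicts that it too comes from
geometry. He showed that the summands of certain Kuga--Satake varieties
are twists of exterior powers. We show that for a large class of abelian
varieties such half twists and the Weil classes are the only obstructions
to GHC, and we remove both obstructions in many cases. Our main result,
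Theorem \ref{main}, contains the following statement.

\medskip
{\it The generalized Hodge conjecture holds for every product of complex
abelian varieties each of which has dimension at most three or is of
CM-type.}
\medskip

\noindent
There is no condition on the number of factors, and they need not be
general. In particular GHC holds for all products of curves of genus at
most three. The theorem also allows most simple factors of dimension four
and five, Jacobians of Shimura curves, and certain Jacobians of cyclic
covers of $\PP^1$ of arbitrarily large genus.

The Hodge conjecture for products of abelian surfaces is due to
Ram\'on Mar\'{\i} \cite{RM}. Cases of GHC were obtained by Hazama
\cite{Ha1}, Abdulali \cite{Ab1}, \cite{Ab3} and Vial \cite{Vi}, mostly
for abelian varieties of totally real type. The group $H^3$ of a single
abelian threefold is treated in \cite{Bal}. We rely on two recent
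theorems, both still preprints, which are stated in \ref{inputs}: Markman's
theorem on Weil classes \cite{Ma} and the Hodge conjecture for abelian
varieties of CM-type \cite{OA1}. The method of deducing GHC from the Hodge
conjecture, by finding $W(c)$ in the cohomology of another abelian variety,
is Abdulali's `domination'. He also pointed out that it can fail, see
\cite{Ab3}. It does fail for infinitely many of our families of Jacobians
(Proposition \ref{notab}), and we know of no earlier proof of GHC for all
powers of an abelian variety in such a case.

The first section collects what we need on coniveau, Mumford--Tate groups
and half twists. In the second we prove the Hodge conjecture for products,
given one determinant for each simple factor. The third section contains
the criterion for GHC, Theorem \ref{crit}. In the fourth we verify it for
cyclic covers, and in the last one we prove the main theorem and give an
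application to zero-cycles.

We do not prove that the Kuga--Satake correspondence is algebraic in
general. A proof of this for K3 surfaces was announced in October 2026 and
then withdrawn, and nothing here depends on it. The simple abelian
varieties of dimension at most five which we cannot handle are listed in
\ref{low}.

\section{Definitions and basic properties}

\subsection{Coniveau.}\label{coniveau}
All varieties are defined over $\CC$, and $H^n(X)$ denotes cohomology with
complex coefficients. A class, or a map between cohomology groups, is
called algebraic if it is given by a complex linear combination of
algebraic cycles.

For $X$ smooth and projective, $N^cH^n(X)$ is the space of classes which
vanish outside some closed subset of codimension at least $c$; for
$c\leq 0$ it is all of $H^n(X)$. For $c\geq 0$ it is the sum of the images
of the Gysin maps $H^{n-2c}(Z)\to H^n(X)$, with $Z$ smooth projective of
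dimension $\dim X-c$ (\cite{De}, 8.2.8). So it is the complexification of a
sub-Hodge structure. A sub-Hodge structure $W\subset H^n(X,\QQ)$ has Hodge
coniveau at least $c$ if $W^{p,q}=0$ for $p<c$. GHC for $X$ says that all
such $W$ lie in $N^cH^n(X)$. For $n=2c$ this is the Hodge conjecture.

\subsection{Lemma.}\label{funct}
{\it Let $X$ and $Y$ be smooth projective varieties.
\begin{enumerate}
\item[i)] The exterior product maps $N^cH^n(X)\otimes N^{c'}H^{n'}(Y)$ to
$N^{c+c'}H^{n+n'}(X\times Y)$.
\item[ii)] An algebraic map $H^n(X)\to H^{n+2r}(Y)$ sends $N^c$ to
$N^{c+r}$.
\item[iii)] Suppose that the identity of $H^*(X,\QQ)$ is a sum of maps
$H^*(X,\QQ)\to H^*(Y_i,\QQ)\to H^*(X,\QQ)$ induced by algebraic
correspondences, and that GHC holds for the $Y_i$. Then GHC holds for $X$.
\end{enumerate}}

\pf
The first statement is clear. For the second we may assume $c\geq 0$.
Compose the map with a Gysin map from a variety $Z$ of dimension
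$\dim X-c$. The result is given by a cycle of dimension $\dim Y-c-r$ on
$Z\times Y$, and its image is supported on the projection of this cycle to
$Y$. For the third, a correspondence which raises the degree by $2r$ maps
a sub-Hodge structure of Hodge coniveau at least $c$ to one of Hodge
coniveau at least $c+r$. Apply GHC on $Y_i$ and return to $X$ using ii).
\qed

\subsection{Mumford--Tate groups.}\label{mt}
Let $G=G(A)$ be the Mumford--Tate group of a nonzero abelian variety $A$,
see \cite{DMOS}. It is a connected reductive group over $\QQ$, and we
consider its complex representations. These include $H^1(A)$ and the
character $L=H^2(\PP^1)$. As $G(A\times A')\to G(A)$ is surjective, and
surjective on derived groups, we may enlarge $A$ when convenient. The
equivariant maps $H^n(A^k)\to H^{n+2r}(A^l)\otimes L^{-r}$ are the complex
linear combinations of morphisms of rational Hodge structures. In
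particular $\End_G(H^1(A))=\End(A)\otimes\CC$.

An irreducible representation $U$ has a weight $w$ and a decomposition
$U=\oplus_{p+q=w}U^{p,q}$, where the Hodge cocharacter $\mu$ acts on
$U^{p,q}$ by $z^p$. We put
$$
\eps(U):=\min\{p:\ U^{p,q}\neq 0\}.
$$
For $g\in\Aut(\CC)$ there is a conjugate representation $U^g$. If $U$
occurs in the complexification of a rational Hodge structure, then so do
all the $U^g$. Complex conjugation interchanges $p$ and $q$. We call $U$
{\em tight} if $\eps(U^g)=0$ for all $g$.

A tight character is trivial. Indeed, all its conjugates have type $(0,0)$,
so the intersection of their kernels is a subgroup over $\QQ$ through which
the Hodge structure factors, and thus is $G$.

\subsection{Half twists.}\label{half}
Let $K$ be a CM-field, $\Sigma$ a CM-type of $K$ and $A_\Sigma$ an abelian
variety of that type. Then $H^1(A_\Sigma)$ is the sum of the eigenlines
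$\kappa_\sigma$ for the embeddings $\sigma:K\hookrightarrow\CC$. The line
$\kappa_\sigma$ has type $(1,0)$ if $\sigma\in\Sigma$ and type $(0,1)$
otherwise, and
$$
\kappa_\sigma^g=\kappa_{g\sigma},\qquad
\kappa_\sigma\otimes\bar\kappa_\sigma=L .
$$
The half twist of a Hodge structure with an action of $K$ is obtained by
tensoring its $\sigma$-eigenspace with
$\kappa_\sigma^{-1}=\bar\kappa_\sigma\otimes L^{-1}$, for all $\sigma$
(\cite{vG}, 1.4 and 2.8). Repeated half twists give a short proof of the
following known fact (\cite{Ab2}, \cite{Ha2}).

\subsection{Lemma.}\label{cm}
{\it Let $\chi$ be a character of $G(A)$ of weight $w$ with
$\eps(\chi^g)\geq 0$ for all $g$. Then $\chi$ occurs in $H^w(B)$ for some
abelian variety $B$ of CM-type.}

\pf
The torus $G/G^{\der}$ is split by a CM-field $K\subset\CC$. So the type
$(p_\tau,q_\tau)$ of $\chi^g$ depends only on $\tau=g|_K$, and
$q_\tau=p_{\bar\tau}\geq 0$. If $w=0$ then $\chi$ is trivial. If $w>0$,
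choose a CM-type $\Sigma$ with $p_\tau\geq w/2$ for all $\tau\in\Sigma$,
and let $\kappa\subset H^1(A_\Sigma)$ be the eigenline for the inclusion
$K\subset\CC$. Then $\chi\otimes\kappa^{-1}$ has weight $w-1$ and satisfies
the hypothesis, so induction on $w$ applies.
\qed

\subsection{Two theorems on algebraic cycles.}\label{inputs}
The first is the main result of \cite{OA1}; see \cite{Mi} for an account.

\medskip\noindent
(CM) {\it The Hodge conjecture holds for abelian varieties of CM-type.}
\medskip

Suppose that an imaginary quadratic field $K$ acts on an abelian variety
$A$, and let $V\subset H^1(A)$ be one of the two eigenspaces. The
signature is the pair $(\dim V^{1,0},\dim V^{0,1})$, up to order. If it is
$(n,n)$, then $A$ is of Weil type and the elements of
$\wedge^{2n}V\oplus\wedge^{2n}\bar V$ are its Weil classes. A polarization
compatible with $K$ gives a hermitian form on $H^1(A,\QQ)$, whose
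determinant modulo norms is the discriminant. The second theorem is
\cite{Ma}, Theorem 1.5.1 and Corollary 1.6.1.

\medskip\noindent
(M) {\it For every imaginary quadratic field, the Weil classes are
algebraic on all abelian fourfolds of Weil type, and on all polarized
abelian sixfolds of Weil type with discriminant $-1$.}

\section{Hodge classes on products}

\subsection{Standard abelian varieties.}\label{standard}
A {\em constituent} of $A$ is an irreducible $G$-submodule
$V\subset H^1(A)$. All conjugates of $V$ occur in $H^1(A)$, and a
polarization identifies $\bar V$ with $V^\vee\otimes L$. The constituents of
a simple abelian variety are conjugate, up to isomorphism, and they are
one-dimensional exactly when it is of CM-type.

We call $A$ {\em standard} if each constituent $V$ of dimension $m\geq 2$
has the following properties:
\begin{enumerate}
\item[a)] the image of $G^{\der}$ in $GL(V)$ is $SL(V)$ or a symplectic
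group $Sp(V)$;
\item[b)] both $V^{1,0}$ and $V^{0,1}$ are nonzero.
\end{enumerate}
Such a $V$ is tight. We call it {\em linear} if the image is $SL(V)$ and
$m\geq 3$, and {\em symplectic} otherwise. Abelian varieties of CM-type are
standard, and so are products of standard abelian varieties.

The next lemma is a version of the usual Goursat argument, cf.\
\cite{MZ2}.

\subsection{Lemma.}\label{goursat}
{\it Let $A$ be standard. Let $V_1,\ldots,V_s$ represent the constituents
of dimension at least two, up to isomorphism and complex conjugation, and
let $D_j$ be the image of $G^{\der}$ in $GL(V_j)$. Then, over $\CC$,
$$
G^{\der}=D_1\times\cdots\times D_s .
$$
If $V_j$ is symplectic then $V_j\cong\bar V_j$, so its symplectic form is
an equivariant map $V_j\otimes V_j\to L$.}

\pf
Let $V$ and $V'$ be constituents of dimension at least two which are
isomorphic as representations of $G^{\der}$. Then $V'\cong V\otimes\chi$
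for a character $\chi$ of $G$. As $V$ and $V'$ are tight, so is $\chi$.
Hence $\chi$ is trivial and $V'\cong V$. The case $V'=\bar V$ gives the
last statement.

The group $G^{\der}$ acts faithfully on $H^1(A)$ and trivially on
one-dimensional constituents, so it embeds in $\prod D_j$. The Lie algebra
of $D_j$ is simple, so exactly one simple ideal of
$\mathrm{Lie}(G^{\der})$ acts nontrivially on $V_j$. Suppose that $V_i$ and
$V_j$ belong to the same ideal. An isomorphism between two Lie algebras of
the form $\mathfrak{sl}_m$ or $\mathfrak{sp}_m$ takes the standard
representation to the standard one or to its dual. So $V_i$ is isomorphic
to $V_j$ or to $\bar V_j$, first for $G^{\der}$ and then for $G$, and
$i=j$. Thus $G^{\der}$ has the same dimension as the connected group
$\prod D_j$.
\qed

\subsection{Determinants.}\label{condW}
We consider the following condition on a standard abelian variety $A$.

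\medskip\noindent
(W) {\it For each linear constituent $V$, of dimension $m$, there are an
abelian variety $B$ of CM-type and an algebraic map $H^m(A)\to H^*(B)$
which is nonzero on the line $\wedge^mV$.}
\medskip

Isomorphisms between constituents are induced by elements of
$\End(A)\otimes\CC$. So (W) need only be checked for one $V$ in each
isomorphism class, and it passes to products.

\subsection{Proposition.}\label{hc}
{\it Let $A$ be a standard abelian variety which satisfies {\rm (W)}. Then
the Hodge conjecture holds for $A^n\times B$, for all $n$ and all abelian
varieties $B$ of CM-type.}

\pf
We may enlarge $B$ so that it is nonzero and contains, up to isogeny, the
factors of CM-type of $A$ and the finitely many varieties needed in (W). We
prove the Hodge conjecture for all powers of $X=A\times B$.

Let $\GG(X)\subset GL(H^1(X))\times GL(L)$ be the subgroup fixing all
algebraic classes in the spaces $H^{2r}(X^n)\otimes L^{-r}$. It contains
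$G=G(X)$. Homological and numerical equivalence agree on complex abelian
varieties \cite{Li}. Hence the homological motives generated by $X$ form a
semisimple Tannakian category \cite{Ja}, whose group is $\GG(X)$. So every
class fixed by $\GG(X)$ is algebraic (cf.\ \cite{An2}, Ch.\ 6), and it
suffices to show that $\GG(X)=G$.

Let $\gamma\in\GG(X)$. Its action on $H^1(B)$ and $L$ lies in $\GG(B)$,
which is $G(B)$ by (CM). After multiplying $\gamma$ by an element of $G$,
we may assume that it acts trivially on $H^1(B)$ and on $L$.

The element $\gamma$ commutes with $\End(X)\otimes\CC=\End_G(H^1(X))$ and
preserves a polarization. Therefore it preserves each constituent, commutes
with all isomorphisms between constituents, and preserves all equivariant
pairings $V\otimes V'\to L$ between them. It follows that $\gamma$ is
trivial on the one-dimensional constituents, and that it acts on a
symplectic $V_j$ through $Sp(V_j)$. It also commutes with the maps in (W),
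so it has determinant one on a linear $V_j$. By Lemma \ref{goursat} some
$\delta\in G^{\der}$ agrees with $\gamma$ on all the $V_j$. Then $\delta$
and $\gamma$ agree on all constituents and on $L$, so $\gamma=\delta\in G$.
\qed

\section{Coniveau via representations}

\subsection{Geometric representations.}\label{geom}
Let $A$ be standard and assume (W). The letters $X$, $X'$ will denote
varieties of the form $A^n\times B$ with $B$ of CM-type, and $G$ is the
Mumford--Tate group of $A\times B$ for a sufficiently large $B$. An
irreducible representation $U$ of weight $w$ is {\em geometric} if
$U\otimes L^r$ occurs in $N^rH^{w+2r}(X)$ for some $r\geq 0$ and some $X$.
Taking $r=0$, all irreducible submodules of $H^w(X)$ are geometric.
Moreover:
\begin{enumerate}
\item[i)] The irreducible submodules of a tensor product of geometric
representations are geometric.
\item[ii)] If $U$ is geometric, every submodule of $H^{w+2c}(X')$ which is
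isomorphic to $U\otimes L^c$ lies in $N^cH^{w+2c}(X')$.
\end{enumerate}
The first property follows from Lemma \ref{funct} i). For the second, $G$
is reductive, so an equivariant map
$H^{w+2r}(X)\to H^{w+2c}(X')\otimes L^{r-c}$ takes the copy of
$U\otimes L^r$ in $N^r$ onto the given submodule. This map is algebraic by
Proposition \ref{hc}, and Lemma \ref{funct} ii) applies.

\subsection{Cartan products.}\label{cartan}
The Cartan product of irreducible representations $U$ and $U'$ is the
irreducible submodule of $U\otimes U'$ whose highest weight is the sum of
their highest weights. It does not depend on the choice of a Borel
subgroup, so its formation commutes with conjugation by $\Aut(\CC)$.

Choose a maximal torus through which $\mu$ factors, and positive roots
$\alpha$ with $\langle\alpha,\mu\rangle\leq 0$. Then
$\eps(U)=\langle\lambda,\mu\rangle$, where $\lambda$ is the highest weight
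of $U$. So $\eps$ is additive in Cartan products, and a Cartan product of
tight representations is tight.

\subsection{Half twists of exterior powers.}\label{Sk}
For a linear constituent $V$ of dimension $m$, let $p\geq q$ be the
dimensions of $V^{1,0}$ and $V^{0,1}$, in some order. We call $p-q$ the
{\em gap} of $V$. We say that $A$ is {\em uniform} if conjugate linear
constituents have the same gap. This property passes to products.

Let $A$ be uniform and let $V$ be linear with $p>q$. There is a character
$\kappa=\kappa(V)$ of weight one such that
$$
\kappa^g\ \mbox{has type}\ 
\left\{\begin{array}{ll}
(1,0)&\mbox{if }\dim (V^g)^{1,0}=p,\\
(0,1)&\mbox{if }\dim (V^g)^{1,0}=q.
\end{array}\right.
$$
To see this, let $K$ be the centre of the endomorphism algebra of the
simple factor to which $V$ belongs. It is a CM-field since
$V\not\cong\bar V$. The isomorphism classes of constituents $V_\tau$ of
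this factor correspond to the embeddings $\tau$ of $K$, and the $\tau$ with
$\dim V_\tau^{1,0}=p$ form a CM-type. If $V\cong V_\sigma$, take
$\kappa=\kappa_\sigma$ as in \ref{half}. The character $\kappa$ is unique,
because a tight character is trivial.

For $q<k\leq m/2$ we define the $(k-q)$-fold half twist
$$
S_k(V):=\wedge^kV\otimes\kappa^{-(k-q)} .
$$
It has weight $q$, and it is tight. Indeed, if $\dim (V^g)^{1,0}=p$ then
$\eps(\wedge^kV^g)=k-q$ and $\eps(\kappa^g)=1$. Otherwise
$\dim (V^g)^{0,1}=p\geq k$ and both numbers are zero.

When $q=1$ and $K$ is imaginary quadratic, $S_k(V)$ is an eigenspace of the
summand $S_k$ of the Kuga--Satake Hodge structure in \cite{vG}, Theorem
3.10. In general we consider the condition:

\medskip\noindent
(H) {\it For each linear constituent $V$ and each $k$ with $q<k\leq m/2$,
the representation $S_k(V)$ is geometric.}
\medskip

It passes to products. It is empty if all gaps are at most one, and for a
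gap equal to two or three it concerns only $k=q+1$.

\subsection{Theorem.}\label{crit}
{\it Let $A$ be a standard and uniform abelian variety. Then GHC holds for
$A^n\times B$, for all $n$ and all abelian varieties $B$ of CM-type, if and
only if $A$ satisfies {\rm (W)} and {\rm (H)}.}

\pf
Assume (W) and (H). By Lemma \ref{goursat}, $G^{\der}=\prod D_j$ is simply
connected. We first find, for each fundamental weight of $G^{\der}$, a
tight geometric representation of $G$ with that highest weight.

Let $V=V_j$ be symplectic, of dimension $m$. The fundamental
representations of $D_j$ are the kernels of the contractions
$\wedge^kV\to\wedge^{k-2}V\otimes L$ for $1\leq k\leq m/2$. They lie in
$H^k(A)$, so they are geometric. Since $V^{0,1}$ is isotropic of dimension
$m/2$, the kernel contains $\wedge^kV^{0,1}\neq 0$. The same holds for all
conjugates of $V$, so the kernel is tight.

Let $V=V_j$ be linear. The fundamental representations of $D_j$ are the
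$\wedge^kV$ and $\wedge^k\bar V$ with $1\leq k\leq m/2$. For $k\leq q$ these
are tight and geometric. For $k>q$ we use $S_k(V)$ and $S_k(\bar V)$
instead. They have the same restrictions to $G^{\der}$, they are tight by
\ref{Sk} and they are geometric by (H).

Now let $W\subset H^w(X,\QQ)$ have Hodge coniveau at least $c$. Let $U$ be
an irreducible submodule of $W\otimes\CC$ and put $R=U\otimes L^{-c}$. All
conjugates of $U$ occur in $W\otimes\CC$, so $\eps(R^g)\geq 0$ for all $g$.
Write the highest weight of $R$ for $G^{\der}$ as a sum of fundamental
weights. Let $T$ be the Cartan product of the corresponding representations
found above; for the empty sum $T$ is trivial. Then $T$ is tight by
\ref{cartan} and geometric by \ref{geom} i). As $R$ and $T$ have isomorphic
irreducible restrictions to $G^{\der}$,
$$
R\cong T\otimes\chi
$$
for a character $\chi$ of $G$, and
$$
\eps(\chi^g)=\eps(R^g)-\eps(T^g)=\eps(R^g)\geq 0\qquad\mbox{for all } g.
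$$
By Lemma \ref{cm}, $\chi$ is geometric. Hence so is $R$, and
$U\subset N^cH^w(X)$ by \ref{geom} ii). This proves GHC for $X$.

Conversely, assume GHC for all these varieties, and let $V$ be linear. By
Lemma \ref{cm} the character $\wedge^mV$ occurs in $H^m(B)$ for some $B$ of
CM-type. The Hodge conjecture for $A\times B$ then gives (W). Next,
$$
S_k(V)\otimes L^{k-q}=\wedge^kV\otimes\bar\kappa^{\,k-q}
$$
occurs in $H^{2k-q}(A\times A_\Sigma^{k-q})$, where $\Sigma$ is the CM-type
of \ref{Sk}. Since $S_k(V)$ is tight, this submodule and its conjugates
span the complexification of a sub-Hodge structure of Hodge coniveau $k-q$.
By GHC it lies in $N^{k-q}$, which gives (H).
\qed

\subsection{Remark.}\label{dom}
Suppose that all gaps are at most one. Then only $r=0$ is used in the
proof, and it shows that $W(c)$ embeds in $H^{w-2c}(X',\QQ)$ for some
$X'$. This is domination in the sense of Abdulali, and tightness is close
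to his notion of a fully twisted Hodge structure, see \cite{Ab3}. For larger
gaps we need other varieties.

\section{Cyclic covers of the line}

\subsection{The curves.}\label{curves}
Let $d$ be an odd prime, and let $n,t\geq 0$ be integers with $n+t\geq 2$.
Choose integers $a_1,a_2,a_3,e_1,\ldots,e_n$ prime to $d$, with
$a_1+a_2+a_3=0$. Let $C$ be the smooth projective curve given by
$$
y^d=f(x):=f_1(x)^{a_1}f_2(x)^{a_2}f_3(x)^{a_3}
\prod_{i=1}^n\Bigl(\frac{g_i(x)}{h_i(x)}\Bigr)^{e_i},
$$
where the $f_j$ are monic polynomials of degree $t$, the $g_i$ and $h_i$
are monic of degree one, and all $3t+2n$ zeros are distinct. Let $J$ be the
Jacobian of $C$. We also need the curve $E$ given by
$$
\eta^d=\xi_1^{a_1}\xi_2^{a_2},\qquad \xi_1+\xi_2+1=0 .
$$
The group $\mu_d$ acts on both curves, by multiplying $y$ and $\eta$.

For $0<j<d$, let $V_j\subset H^1(C)$ and $\kappa_j\subset H^1(E)$ be the
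subspaces on which $\zeta\in\mu_d$ acts by $\zeta^{-j}$. Then $V_j$ has
dimension $m=3t+2n-2$ and $\kappa_j$ is a line, so the Jacobian $J(E)$ is
of CM-type. Let $s_j\in\{1,2\}$ be the sum of the fractional parts of
$ja_1/d$, $ja_2/d$ and $ja_3/d$. The Chevalley--Weil formula gives
$$
\dim V_j^{1,0}=n+ts_j-1,\qquad \dim\kappa_j^{1,0}=s_j-1 .
$$
So the Hodge numbers of each $V_j$ are $p=n+2t-1$ and $q=n+t-1\geq 1$, in
some order.

Since $d$ is odd and $q\geq 1$, the identity component of the algebraic
monodromy group of the family of these curves acts on each $V_j$ through
$SL(V_j)$ (\cite{Ro}, \S 5.1; see also \cite{AP} for $d=3$). For very
general $C$ this component is contained in $G(J)^{\der}$, by \cite{An1}.
Hence for very general $C$ the Jacobian $J$ is standard and uniform, and
each constituent is isomorphic to some $V_j$. If $t>0$ then the $V_j$ are
linear, their gap is $t$ and $\kappa(V_j)=\kappa_j$.

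The next proposition goes back to Schoen \cite{Sc}. For the Hodge
conjecture on powers of such Jacobians see also \cite{OA2}.

\subsection{Proposition.}\label{det}
{\it For each $j$ there are an abelian variety $B$ of CM-type and an
algebraic map $H^m(J)\to H^*(B)$ which is nonzero on $\wedge^mV_j$.}

\pf
The group $\mu_d^m\rtimes\mathfrak{S}_m$ acts on $C^m$, and the quotient is
the space $\PP^m$ of polynomials of degree at most $m$, up to scalars. Let
$\Gamma$ be the stabilizer of the function $y_1\cdots y_m$; it has index
$d$. The space $V_j$ is isotropic for the cup product on $C$. So the
pull-back along the sum map $C^m\to J$ identifies $\wedge^mV_j$ with the
alternating tensors in $V_j^{\otimes m}\subset H^m(C^m)$. These are
invariant under $\Gamma$.

Write $f=\prod_{i=1}^{m+2}(x-b_i)^{n_i}$, so $\sum n_i=0$, and let $\ell_i$
be the linear form on $\PP^m$ given by evaluation at $b_i$. Then
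$C^m/\Gamma$ is the normalization of $\PP^m$ in the field generated by a
$d$-th root of $\prod\ell_i^{n_i}$. Any $m+1$ of the $\ell_i$ are
independent, so they satisfy a single relation $\sum c_i\ell_i=0$, with all
$c_i\neq 0$. The Fermat variety
$$
\Phi:\quad \sum c_iz_i^d=0\qquad(\subset\PP^{m+1})
$$
is finite over $\PP^m$ via $\ell_i=z_i^d$, and its function field contains
the root $\prod z_i^{n_i}$. So there is a finite surjective morphism
$\Phi\to C^m/\Gamma$. Push-forward to $C^m/\Gamma$ followed by pull-back to
$\Phi$ is an algebraic map $H^m(C^m)\to H^m(\Phi)$, and it is injective on
the $\Gamma$-invariants.

Finally, by the inductive structure of Fermat varieties \cite{SK}, the
motive of $\Phi$ is a summand of a sum of Tate twists of motives of powers
of the Fermat curve. The Jacobian of that curve is of CM-type.
\qed

\medskip
We now realize the half twist. Like \cite{vG}, Example 2.12 and
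\cite{vGI}, the construction trades a half twist for a family of rational
curves.

\subsection{Proposition.}\label{uniruled}
{\it Let $t=2$ or $3$, and let $k=q+1=n+t$. Then for each $j$
$$
\wedge^kV_j\otimes\bar\kappa_j\ \subset\ N^1H^{k+1}(C^k\times E),
$$
where $\wedge^kV_j$ is the space of alternating tensors in
$V_j^{\otimes k}\subset H^k(C^k)$.}

\pf
The group $(\mu_d^k\rtimes\mathfrak{S}_k)\times\mu_d$ acts on
$Z=C^k\times E$ with quotient $\PP^k\times\PP^1$. Let $\Gamma$ be the
stabilizer of the function $z=y_1\cdots y_k/\eta$. It has index $d$, and it
is generated by $\mathfrak{S}_k$ and the $(\zeta_1,\ldots,\zeta_k,\zeta)$
with $\zeta_1\cdots\zeta_k=\zeta$. Therefore
$$
\wedge^kV_j\otimes\bar\kappa_j\ \subset\ H^{k+1}(Z)^\Gamma=
H^{k+1}(Z/\Gamma).
$$

We show that $Z/\Gamma$ is uniruled. If $u$ is a polynomial of degree $e$,
then $u(x_1)\cdots u(x_k)$ is the dehomogenization of a form of degree $e$
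on $\PP^k=\mathrm{Sym}^k\PP^1$. Let $F_1,F_2,F_3$ and $G_i,H_i$ be the
forms obtained in this way from $f_1,f_2,f_3$ and $g_i,h_i$. Then
$Z/\Gamma$ is birational to the variety $M$ of points
$(P,\xi_1,\xi_2,z)$, where $P\in\PP^k$ is not a zero of any of these forms,
$\xi_1\xi_2\neq 0$ and
$$
\xi_1+\xi_2+1=0,\qquad
z^d=\Bigl(\frac{F_1}{\xi_1F_3}\Bigr)^{a_1}
\Bigl(\frac{F_2}{\xi_2F_3}\Bigr)^{a_2}
\prod_{i=1}^n\Bigl(\frac{G_i}{H_i}\Bigr)^{e_i}.
$$
Fix a point of $M$. Let $P_0$, $z_0$, $\alpha_1$, $\alpha_2$ and $\beta_i$
be the values at this point of $P$, $z$, $F_1/(\xi_1F_3)$, $F_2/(\xi_2F_3)$
and $G_i/H_i$. Define $Y\subset\PP^k$ by
$$
G_i=\beta_iH_i\quad(1\leq i\leq n),\qquad
\alpha_1^{-1}F_1+\alpha_2^{-1}F_2+F_3=0 .
$$
Then $P_0\in Y$, and
$$
P\longmapsto\Bigl(P,\ \frac{F_1}{\alpha_1F_3},\ \frac{F_2}{\alpha_2F_3},\
z_0\Bigr)
$$
embeds a neighbourhood of $P_0$ in $Y$ into $M$, sending $P_0$ to the given
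point. The $n$ linear equations hold on some $\PP^t$ through $P_0$, because
$k-n=t$. The last equation, which has degree $t$, cuts out in this $\PP^t$
a conic, a cubic surface, or everything. In each case $P_0$ lies on a
rational curve in $Y$; for the cubic surface take a plane section which is
singular at $P_0$. So every point of $M$ lies on a rational curve, and $M$
is uniruled.

Let $\tilde M$ be a desingularization of $Z/\Gamma$; it has dimension
$k+1$. Then $H^{k+1}(\tilde M)=N^1H^{k+1}(\tilde M)$. Indeed, $\tilde M$ is
dominated by a smooth projective variety birational to $Y'\times\PP^1$,
with $Y'$ smooth projective of dimension $k$, and by Lemma \ref{funct} ii)
it suffices to consider that variety. Its cohomology comes from
$Y'\times\PP^1$, modulo classes supported on divisors. Finally
$H^{k+1}(Y''\times\AAA^1)=0$ for any affine open $Y''\subset Y'$.

It follows that every class in $H^{k+1}(Z/\Gamma)$ vanishes on a dense open
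subset, and hence so does its pull-back to $Z$.
\qed

\medskip
The next proposition shows that abelian varieties alone cannot give this
result. It is in the spirit of Abdulali's examples, see \cite{Ab3}.

\subsection{Proposition.}\label{notab}
{\it Let $C$ be very general, with $t\geq 2$ and $q\geq 2$. Then
$S_{q+1}(V_j)$, which has weight $q$, does not occur in $H^q(A')$ for any
abelian variety $A'$.}

\pf
Put $V=V_j$ and $G=G(J\times J(E)\times A')$. Let
$\mathfrak{s}\cong\mathfrak{sl}(V)$ be the simple ideal of
$\mathrm{Lie}(G)$ which acts nontrivially on $V$, and let $\nu$ be the
component of $d\mu$ in $\mathfrak{s}$. On the irreducible
$\mathfrak{s}$-module with highest weight $\sum r_i\varpi_i$, the largest
and smallest eigenvalues of $\nu$ differ by
$$
\sum_i r_i\min(i,\,m-i,\,q).
$$
If this module occurs in $H^1(A')$, the difference is at most one. As
$q\geq 2$, the module is then trivial, $V$ or $V^\vee$. So every weight of
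$\mathfrak{s}$ on $H^q(A')$ is represented, modulo $(1,\ldots,1)$, by an
integer vector $(\lambda_1,\ldots,\lambda_m)$ with $\sum|\lambda_i|\leq q$.
For the highest weight of $\wedge^{q+1}V$ the minimum of this sum is
$\min(q+1,m-q-1)$, which is $q+1$ because $m=2q+t$.
\qed

\section{Products of abelian varieties}

\subsection{Simple abelian varieties of small dimension.}\label{low}
The Mumford--Tate groups of the simple abelian varieties of dimension at
most five are known, see \cite{MZ1} and \cite{MZ2}, \S 2. Such a variety is
of CM-type or belongs to one of the following classes.
\begin{enumerate}
\item[1)] It has Albert type I or II, and its Hodge group is the
centralizer of its endomorphisms in the symplectic group. Then it is
standard and all its constituents are symplectic.
\item[2)] Its endomorphism algebra is an imaginary quadratic field, the
signature is $(2,1)$, $(2,2)$ or $(3,2)$, and $G^{\der}$ is the special
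unitary group.
\item[3)] As in 2), but with signature $(3,1)$ or $(4,1)$.
\item[4)] It is a fourfold of Mumford's type, a fourfold of Albert type
III, or a fourfold whose endomorphism algebra is a quartic CM-field.
\end{enumerate}
The varieties in 2) and 3) are standard and uniform, with two linear
constituents $V$ and $\bar V$. We call those in 3) and 4)
{\em exceptional}. There are no exceptional varieties of dimension at most
three.

\subsection{Theorem.}\label{main}
{\it Let $X$ be isogenous to a product, with repetitions allowed, of
abelian varieties of the following kinds:
\begin{enumerate}
\item[i)] abelian varieties of CM-type;
\item[ii)] abelian varieties of dimension at most three, and simple abelian
varieties of dimension four or five which are not exceptional;
\item[iii)] standard abelian varieties without linear constituents;
\item[iv)] Jacobians of very general curves $C$ as in \ref{curves}, with
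$t\leq 3$.
\end{enumerate}
Then the generalized Hodge conjecture holds for $X$.

The Hodge conjecture holds for $X$ if one also allows the fourfolds of
signature $(3,1)$ in \ref{low}, and any $t$ in {\rm iv)}.}

\pf
All the factors are standard and uniform, and these properties, (W) and (H)
pass to products. So by Theorem \ref{crit} it suffices to check (W) and (H)
for each factor, and by Proposition \ref{hc} only (W) is needed for the
last statement. There is nothing to check in the absence of linear
constituents. This takes care of i), iii) and class 1) of \ref{low}.

Let $A$ be in class 2), or have signature $(3,1)$, with field $K$. Let $V$
be the constituent with $\dim V^{1,0}=p\geq q$, so $m=p+q=\dim A$. Let
$E_K$ be an elliptic curve with an action of $K$, chosen so that $K$ acts
on $V$ and on $H^{0,1}(E_K)$ through the same embedding. Then
$A\times E_K^{p-q}$ is of Weil type, of dimension $2p=4$ or $6$. If $p=3$
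then $p>q$. Multiplying the polarization of one factor $E_K$ by a positive
rational number multiplies the discriminant, which is negative, by that
number. So we may assume that the discriminant is $-1$.

By (M) the Weil classes $v\otimes e$ and $\bar v\otimes\bar e$ are
algebraic, where $v$ spans $\wedge^mV$ and $e$ is a nonzero class on
$E_K^{p-q}$ (a point if $p=q$). Since $v\wedge\bar v$ spans $H^{2m}(A)$,
the correspondence $\bar v\otimes\bar e$ is nonzero on $v$, and
$v\otimes e$ is nonzero on $\bar v$. This proves (W). In class 2) the gap
is at most one, so (H) is empty.

For the Jacobians in iv), (W) is Proposition \ref{det}. If $t\leq 1$ then
(H) is empty, and for $t=2,3$ it concerns only $k=q+1$. The identification
of $H^1$ of a curve with $H^1$ of its Jacobian is algebraic in both
directions. So by Proposition \ref{uniruled} and Lemma \ref{funct} ii),
$$
S_{q+1}(V_j)\otimes L=\wedge^{q+1}V_j\otimes\bar\kappa_j
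$$
occurs in $N^1H^{q+2}(J^{q+1}\times J(E))$. Thus $S_{q+1}(V_j)$ is
geometric, which is (H).
\qed

\subsection{Corollary.}\label{curvesprod}
{\it GHC holds for every product of curves of genus at most three, modular
curves, Shimura curves, Fermat varieties and abelian varieties as in
Theorem \ref{main}\,{\rm i)--iv)}.}

\pf
The motive of such a product is a summand of a sum of Tate twists of
motives of products of abelian varieties. These are the given ones, the
Jacobians of the given curves and, by \cite{SK}, Jacobians of Fermat
curves. By Lemma \ref{funct} iii) it remains to see that the Jacobian of a
modular curve or a quaternionic Shimura curve, of congruence level, is of
kind iii).

The space $H^1$ of the complete, possibly disconnected, curve is a sum
$\oplus_\pi M_\pi\otimes R_\pi$. Here the $M_\pi$ are pairwise
non-isomorphic simple Hecke modules, and $R_\pi$ has dimension two, with
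types $(1,0)$ and $(0,1)$. The Mumford--Tate group commutes with the Hecke
operators, so it acts on the $R_\pi$. Hence each constituent is a line or
is isomorphic to some $R_\pi$, and on an irreducible $R_\pi$ the derived
group acts through $SL_2$.
\qed

\medskip
An argument of Vial \cite{Vi} now gives a case of the generalized Bloch
conjecture.

\subsection{Corollary.}\label{bloch}
{\it Let $X$ be a product of abelian varieties as in Theorem
\ref{main}\,{\rm i)--iii)}, and let
$\Gamma\in CH^{\dim X}(X\times X)\otimes\QQ$. If $\Gamma^*$ kills all
holomorphic forms on $X$, then $\Gamma_*$ is nilpotent on
$CH_0(X)\otimes\QQ$.}

\pf
The image of $\Gamma^*$ on $H^w(X,\QQ)$ has Hodge coniveau at least one.
All gaps are at most one, so by Remark \ref{dom} this image embeds in
$H^{w-2}(X',\QQ)(-1)$ for some $X'$. Polarizable Hodge structures are
semisimple, so $\Gamma^*$ factors through this group. By Proposition
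\ref{hc} both maps are given by cycles, whose classes we may take in a
single K\"unneth component. The cycle on $X'\times X$ which gives the
second map has dimension $\dim X-1$, so it lies over a divisor in $X$.

Summing over $w$, we find that $\Gamma$ is homologous to a cycle $\Gamma'$
supported on $D\times X$, for a divisor $D$. Every zero-cycle can be moved
off $D$, so $\Gamma'_*=0$ on $CH_0(X)\otimes\QQ$. The homologically trivial
correspondence $\Gamma-\Gamma'$ is nilpotent, since the motive of $X$ is
finite-dimensional \cite{Ki}.
\qed

\subsection{Example.}
For $d=3$, every cyclic triple cover of $\PP^1$ of genus at least two has
the form given in \ref{curves}. So GHC holds for all powers of the very
general trielliptic Jacobian of signature $(p,q)$ whenever $q\geq 1$ and
$0\leq p-q\leq 3$.

The first case to which Proposition \ref{notab} applies is $t=2$, $n=1$.
These are the curves of genus six
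$$
y^3=u(x)\,v(x)^2,\qquad \deg u=7,\quad \deg v=1,
$$
of signature $(4,2)$. Here $E$ is the elliptic curve with an automorphism
of order three. The half twist $S_3(V)\oplus S_3(\bar V)$ is the
complexification of a rational Hodge structure of weight two with Hodge
numbers $(8,24,8)$, which does not occur in $H^2$ of any abelian variety.
Its twist by $L$ lies in $H^4(J^3\times E)$. It is supported on a divisor
because the fourfold $(C^3\times E)/\Gamma$ is swept out by the conics
found in the proof of Proposition \ref{uniruled}. By Theorem \ref{crit},
this one family of conics, the determinant of Proposition \ref{det} and
(CM) account for GHC on all powers of $J$.

\end{document}
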